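\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Low rank matrix recovery from 3-designs at the optimal sampling rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nuclear norm minimization for Hermitian $n\times n$ matrices observed through rank one measurements $\tr(Xa_ja_j^*)$. We show that if the $a_j$ are drawn independently from an arbitrary complex projective $3$-design, then $m\geq Crn$ measurements suffice to recover all matrices of rank at most $r$. The reconstruction is robust under noise and extends to matrices of approximately low rank. Neither the order $rn$ nor the design strength $3$ can be lowered. Kueng, Rauhut and Terstiege required a $4$-design and $m\geq Crn\log n$, and left the case of $3$-designs open. Their logarithm has since been removed for $4$-designs, while the best bound for $3$-designs was $m\geq Cr^3n\log n$. Our result proves a conjecture of Gilles in a stronger form and applies in particular to random stabilizer states. The main new ingredient is a logarithm-free covering estimate for quadratic forms on a $3$-design.
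\end{abstract}

\maketitle

\section{Introduction}

\subsection{Phase retrieval and low rank matrix recovery}

Phase retrieval asks for a vector $x\in\BC^n$ given the intensities $|\langle a_j,x\rangle|^2$. These numbers depend linearly on the rank one matrix $xx^*$, which is the starting point of the PhaseLift method \cite{CSV,CL}. More generally, let $X$ belong to the space $\CH_n$ of Hermitian $n\times n$ matrices, and suppose that we are given
\begin{equation}\label{eq:meas}
b=\CA(X)+\epsilon,\qquad \CA(X)_j=\sqrt{n(n+1)}\;a_j^*Xa_j,\quad j=1,\dots,m .
\end{equation}
Here the $a_j\in\BC^n$ are unit vectors and $\|\epsilon\|_{\ell_2}\leq\eta$. Write $\|\cdot\|_p$ for the Schatten norms. If $X$ has low rank, one tries to find it by solving
\begin{equation}\label{eq:prog}
\min_{Z\in\CH_n}\|Z\|_1\quad\text{subject to}\quad\|\CA(Z)-b\|_{\ell_2}\leq\eta .
\end{equation}
For Gaussian measurement vectors, Kueng, Rauhut and Terstiege \cite[Theorem 2]{KRT} showed that $Crn$ measurements suffice for rank $r$. We are interested in how little of the Gaussian distribution is needed for this conclusion.

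\subsection{Weighted designs}

Designs quantify how many moments a finite ensemble shares with the uniform distribution on the sphere. Let $P_{\mathrm{Sym}^t}$ be the projection onto the symmetric tensors in $(\BC^n)^{\otimes t}$. We always take $n\geq2$.

\begin{definition}\label{def:design}
A probability measure $\mu$ on a finite set $\Omega\subset\BC^n$ of unit vectors is a \emph{$t$-design of accuracy $\theta$} if
\[
\Big\|\binom{n+t-1}{t}\int (ww^*)^{\otimes t}\,d\mu(w)-P_{\mathrm{Sym}^t}\Big\|_\infty\leq\theta .
\]
If $\theta=0$, it is a \emph{(weighted, exact) $t$-design}.
\end{definition}

By taking partial traces one sees that a $t$-design of accuracy $\theta$ is also a $(t-1)$-design of accuracy $\theta$ \cite[Lemma 16]{KRT}.

\subsection{Known guarantees for designs}

Gross, Krahmer and Kueng \cite{GKK} introduced designs into phase retrieval. They also showed that there are $2$-designs for which order $n^2$ random measurements are needed, already for $r=1$. For $4$-designs, \cite[Theorem 3]{KRT} gives uniform recovery from $Crn\log n$ measurements, and the same paper asks whether $3$-designs would do. Approximately low rank matrices were treated in \cite{KKRT}. Recently Huang and Li \cite{HL} reduced the rate for $4$-designs to $Crn$.

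Less is known for $3$-designs. Kueng, Zhu and Gross \cite{KZG} studied orbits of the Clifford group and obtained rates between $Crn\log n$ and $Cr^3n\log n$, depending on the orbit. Gilles \cite{Gi} proved that $Cr^3n\log(2n)$ measurements suffice for every $3$-design, with failure probability $e^{-cm/r^2}$ and noise term $Cr\eta/\sqrt m$. He conjectured that $r^3$ can be replaced by $r$.

These uniform guarantees rely on the small ball method \cite{KM}. To reach the rate $rn$, that method needs each normalized low rank matrix to produce a measurement of constant size with constant probability. For $3$-designs this can fail: there may be a matrix of rank $2r$ whose measurement vanishes with probability $1-O(1/r)$, see Section~\ref{sec:stabproof}.

\section{Main results}

\subsection{Recovery with 3-designs}

For $X\in\CH_n$, let $X_c$ be the matrix that remains after $r$ eigenvalues of largest modulus are set to zero.

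\begin{theorem}\label{th:main}
There are absolute constants $C_1,C_2,C_3>0$ with the following property. Let $1\leq r\leq n$, let $a_1,\dots,a_m$ be drawn independently from a weighted $3$-design, and assume that
\[
m\geq C_1\,rn .
\]
Then, with probability at least $1-e^{-C_2m/r}$, for every $X\in\CH_n$ and all data \eqref{eq:meas} with $\|\epsilon\|_{\ell_2}\leq\eta$, each minimizer $X^\#$ of \eqref{eq:prog} satisfies
\begin{equation}\label{eq:error}
\|X-X^\#\|_2\leq\frac{\|X_c\|_1}{\sqrt r}+\frac{C_3\,\eta}{\sqrt m}.
\end{equation}
\end{theorem}

Compared with \cite{Gi}, the number of measurements drops by a factor $r^2\log n$ and the noise term by a factor $r$. Compared with \cite{HL}, the same rate is reached with strength $3$ in place of $4$.

The theorem is sharp in three respects. First, the Hermitian matrices of rank $r$ form a manifold of dimension $r(2n-r)\geq rn$, so no linear map into $\BR^m$ with $m<rn$ is injective on them. Second, the statement is false for $2$-designs \cite{GKK}. Third, the exponent $m/r$ cannot be improved, by Proposition~\ref{prop:stab} below. In particular, the failure probability $e^{-cm}$ obtained in \cite{KRT} for $4$-designs is not attainable for general $3$-designs.

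\subsection{Extensions}\label{sec:ext}

\subsubsection{Positive semidefinite matrices}
The proof of \eqref{eq:error} uses only that $X^\#$ is feasible and that $\|X^\#\|_1\leq\|X\|_1$. For $X\succcurlyeq0$ it therefore also covers trace minimization over the feasible positive semidefinite matrices.

\subsubsection{Noise bounded in $\ell_1$}
If $\ell_2$ is replaced by $\ell_1$ in the noise bound and in \eqref{eq:prog}, then \eqref{eq:error} holds with last term $C\sqrt r\,\eta/m$. See the end of Section~\ref{sec:final}.

\section{Applications to quantum tomography}

A quantum state is a positive semidefinite matrix $X$ of trace one. Let $X^\#$ minimize $\|\CA(Z)-b\|_{\ell_2}$ over all states $Z$. Then $\|X^\#\|_1=\|X\|_1$, so by Section~\ref{sec:ext} the bound \eqref{eq:error} holds with $\eta=\|\epsilon\|_{\ell_2}$. This estimator requires no knowledge of the rank or of the noise level.

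\subsection{A version for approximate designs}

Ensembles produced by quantum circuits are often only approximate designs.

\begin{theorem}\label{th:approx}
Let the $a_j$ be drawn independently from a $3$-design of accuracy $\theta\leq1/(144r)$. The conclusion of Theorem~\ref{th:main} holds, with suitable absolute constants, in each of the following cases:
\begin{enumerate}
\item[(i)] $\theta\leq1/n$ and $m\geq C_1rn$;
\item[(ii)] $m\geq C_1rn\log(2r)$.
\end{enumerate}
\end{theorem}

For comparison, \cite[Theorem 5]{KRT} uses strength $4$, operator norm accuracy $1/(16r^2)$ and $Crn\log n$ measurements. The result of \cite{Gi} uses strength $3$, accuracy $c/r$ and $Cr^3n\log(2n)$ measurements.

\subsection{Stabilizer states and Clifford orbits}

Let $n=2^d$. Every orbit of a unit vector under the $d$-qubit Clifford group, taken up to phases, is a $3$-design \cite{We,Zh}. The best known orbit consists of the stabilizer states \cite{KG}. Theorem~\ref{th:main} gives the rate $Crn$ for all of these orbits. Stabilizer states also show that its probability estimate has the right order.

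\begin{proposition}\label{prop:stab}
Let $r$ be a power of two with $8\leq r\leq n/2$, and let the $a_j$ be independent uniformly random stabilizer states. There are two distinct projections of rank $r$ that have the same image under $\CA$ with probability at least $e^{-8m/r}$.
\end{proposition}

\subsection{Outlook}

We do not know whether the factor $\log(2r)$ in Theorem~\ref{th:approx}(ii) can be dropped for accuracies between $1/n$ and $c/r$. The constant $C_1$ produced by our proof is very large, and a value of practical size would be of interest.

\section{Proofs}

We have to bound $\|\CA(Z)\|_{\ell_2}$ from below, uniformly over matrices $Z$ of effectively low rank. The difficulty is that the function $w\mapsto w^*Zw$ may carry its $L^2$ mass on small sets, at many different heights. Section~\ref{sec:sampling} shows that a random sample detects this mass if the level sets can be enclosed in small sets with short descriptions, which we call containers. Sections~\ref{sec:filter}--\ref{sec:containers} construct the containers. The key point is that a quadratic form is polynomially cheaper to estimate on a known set of small measure. A container can therefore be shrunk repeatedly at summable cost.

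Several tools come from earlier work. The third moment bound in Lemma~\ref{lem:damp} is that of Gilles \cite{Gi}. Gaussian smoothing under a relative entropy constraint is the PAC-Bayesian device of \cite{AC,Ol}. Proposition~\ref{prop:sampling} combines the classical double sample argument with sample compression \cite{LW} and entropic descent. Entropic descent was used by Burstein, Iosevich and Krause \cite{BIK} to improve the restricted isometry bound of Haviv and Regev \cite{HR}, and we claim no novelty for that mechanism. The estimators in Section~\ref{sec:filter} are a Gaussian form of Maurey's empirical method, followed by a Wiener filter. The different heights are combined by Talagrand's theorem on uniformly convex bodies \cite{Ta}; see \cite{GMPT} for a related use of uniform convexity. The new steps are Lemma~\ref{lem:experiment}(ii), Proposition~\ref{prop:cover}, and their use through containers.

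The letters $c,C$ denote positive absolute constants, and $A\lesssim B$ means $A\leq CB$. Integrals without a stated measure and the spaces $L^p$ refer to $\mu$. We write $\CN(0,\Sigma)$ for the circularly symmetric complex Gaussian law with covariance $\Sigma$. The quoted results are stated in the Appendix.

\subsection{Moments and a bounded substitute}

Let $\mu$ be a $3$-design of accuracy $\theta$. Put
\[
\nu=\sqrt{n(n+1)},\qquad\kappa=\nu/n\in[1,2],\qquad S_Y(w)=\nu\,w^*Yw\quad(Y\in\BC^{n\times n}).
\]
Expanding $P_{\mathrm{Sym}^t}$ into permutations and using H\"older's inequality gives
\begin{align}
\int S_YS_{Y'}&=\tr Y\tr Y'+\tr(YY')+e_2,\label{eq:m2}\\
\int S_Y^2S_{Y'}&=\frac{\nu}{n+2}\Big[\big((\tr Y)^2+\tr Y^2\big)\tr Y'+2\tr Y\tr(YY')+2\tr(Y^2Y')\Big]+e_3,\label{eq:m3}
\end{align}
where $|e_2|\leq2\theta\|Y\|_1\|Y'\|_1$ and $|e_3|\leq6\theta\|Y\|_1^2\|Y'\|_1$. For $s\geq1$ define
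\[
E_s=\{Z\in\CH_n:\ (\tr Z)^2+\|Z\|_2^2=1,\ \|Z\|_1\leq\sqrt s\},\qquad M=56\sqrt s .
\]
Let $Z_\pm\succcurlyeq0$ be the positive and negative parts of $Z$. With $\psi(x)=x/(1+x/M)$, we replace $S_Z$ by
\[
R_Z=\psi(S_{Z_+})-\psi(S_{Z_-})=\frac{S_Z}{(1+S_{Z_+}/M)(1+S_{Z_-}/M)} .
\]
Clearly $|R_Z|\leq\min\{|S_Z|,M\}$.

\begin{lemma}\label{lem:damp}
Let $Z\in E_s$.
\begin{enumerate}
\item[(i)] If $\theta s\leq1/4$, then $\int R_Z^2\geq1/8$.
\item[(ii)] Let $\pi$ be the standard Gaussian law of $\xi=(x,y)\in\BC^n\times\BC^n$, and let
\[
h(\xi,w)=2M\big(e^{-|w^*y|^2}-e^{-|w^*x|^2}\big).
\]
There is a probability measure $\pi_Z$ with $\KL(\pi_Z\|\pi)\leq n$ and $R_Z(w)=\int h(\xi,w)\,d\pi_Z(\xi)$ for all $w\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:m2}, $\int S_Z^2\geq1/2$. By \eqref{eq:m3}, $\int S_Z^2S_{|Z|}\leq\sqrt s+4+6\theta s^{3/2}\leq7\sqrt s$. Since $|S_Z-R_Z|\leq|S_Z|\min\{1,S_{|Z|}/M\}$, it follows that $\int(S_Z-R_Z)^2\leq7\sqrt s/M=1/8$. The triangle inequality gives the claim.

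(ii) Under $\pi_Z$ let $x\sim\CN(0,\id+2\nu Z_+/M)$ and $y\sim\CN(0,\id+2\nu Z_-/M)$ be independent. Then $|w^*x|^2$ is exponentially distributed with mean $1+2S_{Z_+}(w)/M$. Hence $2M\,\BE e^{-|w^*x|^2}=M-\psi(S_{Z_+}(w))$, and likewise for $y$. This proves the representation. For $A\succcurlyeq0$,
\[
\KL\big(\CN(0,\id+A)\,\|\,\CN(0,\id)\big)=\tr A-\log\det(\id+A)\leq\tr A .
\]
Thus $\KL(\pi_Z\|\pi)\leq2\nu\|Z\|_1/M\leq n$.
\end{proof}

\subsection{A sampling inequality}\label{sec:sampling}

A \emph{weighted family} is a countable indexed family $\CB$ of subsets of $\Omega$, together with weights $\omega(B)\geq0$ such that $\sum_{B\in\CB}e^{-\omega(B)}\leq1$. We use the heights $t_j=2^{-j}M$, $j\geq0$. Note that $\sum_{j\geq l}t_j^2=\frac43t_l^2$.

\begin{proposition}\label{prop:sampling}
Let $\CB$ be a weighted family, $0<q\leq1/2$ and $v\geq1$. With probability at least $1-4e^{-v}$, every $Z\in E_s$ and every sequence $B_0,B_1,\dots$ in $\CB$ satisfy
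\[
m\sum_jt_j^2\,\mu\big(B_j\cap\{|R_Z|\geq t_j\}\big)\lesssim\Xi,
\]
where
\[
\Xi=\sum_{i=1}^mR_Z(a_i)^2+\sum_jt_j^2\big(qm\,\mu(B_j)+\omega(B_j)\big)+M^2\big(n\log(1/q)+v\big).
\]
\end{proposition}

\begin{proof}
Draw $z_1,\dots,z_{2m}$ independently from $\mu$. For each $i\leq m$, let a fair coin decide which of $z_i,z_{m+i}$ is called $a_i$ and which is called $a_i'$. Then $(a_i)$ and $(a_i')$ are two independent samples from $\mu$. Put $I(B)=\{i\leq2m:z_i\in B\}$.

\emph{Step 1: descent.} For $\lambda\in\BR^{2m}$ let $H_\lambda(\xi)=\sum_i\lambda_ih(\xi,z_i)$. Let $f_\lambda(i)$ be the mean of $h(\cdot,z_i)$ under the probability measure proportional to $e^{H_\lambda}d\pi$. Given $Z$ and $(B_j)$, set
\[
\Phi(\lambda)=\sum_i\lambda_iR_Z(z_i)-\log\int e^{H_\lambda}d\pi .
\]
Then $\Phi(0)=0$, and $\Phi\leq n$ by Lemma~\ref{lem:damp}(ii) and \eqref{eq:DV}. Moreover $\partial_i\Phi=R_Z(z_i)-f_\lambda(i)$. Also $\partial_i^2\Phi\geq-4M^2$, because $-\partial_i^2\Phi$ is a variance of $h(\cdot,z_i)$ and $|h|\leq2M$.

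Start at $\lambda=0$ and run stages $j=0,1,\dots$ in turn. In stage $j$, as long as some $i\in I(B_j)$ has $|\partial_i\Phi|>t_j/4$, move $\lambda_i$ by $t_j/(16M^2)$ in the direction of $\partial_i\Phi$. Each move raises $\Phi$ by at least $t_j^2/(128M^2)$. The numbers $k_j$ of moves in the stages therefore obey
\begin{equation}\label{eq:budget}
\sum_jk_jt_j^2\leq128M^2n .
\end{equation}
At the end of stage $j$ put $J_j=\{i\in I(B_j):|f_\lambda(i)|\geq3t_j/4\}$. Then
\begin{equation}\label{eq:sandwich}
\{i\in I(B_j):|R_Z(z_i)|\geq t_j\}\subset J_j\subset\{i:|R_Z(z_i)|\geq t_j/2\}.
\end{equation}

\emph{Step 2: counting.} Let $c_l\in\mathbb Z^{I(B_l)}$ list the net signed numbers of moves in stage $l$, so that $\|c_l\|_{\ell_1}\leq k_l$. Once $z_1,\dots,z_{2m}$ are fixed, the \emph{record} $(B_0,c_0,\dots,B_j,c_j)$ determines $\lambda$ and $J_j$ without reference to $Z$. Give each possible record the length
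\[
L_j=\sum_{l\leq j}\Big(1+\omega(B_l)+\|c_l\|_{\ell_1}\log(1/q)+4q|I(B_l)|\Big).
\]
We have $\sum_{c\in\mathbb Z^I}q^{\|c\|_{\ell_1}}=\big(\frac{1+q}{1-q}\big)^{|I|}\leq e^{4q|I|}$. So the sum of $e^{-L_j}$ over all $j$ and all records is at most $\sum_je^{-j-1}\leq1$.

For a fixed $J\subset\{1,\dots,2m\}$, let $N(J)$ and $N'(J)$ count the indices in $J$ that the coins assign to the first and the second sample. Since $e^{1/3}+e^{-2/3}<2$, we have $\BE e^{(N'(J)-2N(J))/3}\leq1$. By Markov's inequality and a union bound, with probability at least $1-e^{-v}$ all records satisfy
\begin{equation}\label{eq:swap}
N'(J_j)\leq2N(J_j)+3(L_j+v).
\end{equation}
Similarly $\BE e^{|I(B)|}\leq e^{4m\mu(B)}$. So with probability at least $1-e^{-v}$, all $B\in\CB$ satisfy $|I(B)|\leq4m\mu(B)+\omega(B)+v$.

On the intersection of these two events, multiply \eqref{eq:swap} by $t_j^2$ and sum over $j$. Use \eqref{eq:budget}, \eqref{eq:sandwich} and $\sum_jt_j^2\one_{\{|x|\geq t_j/2\}}\leq\frac{16}3x^2$. For all $Z$ and $(B_j)$ this gives
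\begin{equation}\label{eq:ghost}
\sum_{i=1}^mG(a_i')\leq C\,\Xi,\qquad\text{where }G=\sum_jt_j^2\one_{B_j\cap\{|R_Z|\geq t_j\}} .
\end{equation}

\emph{Step 3: removing the second sample.} Suppose that for the first sample there exist $Z$ and $(B_j)$ with $m\int G>(2C+16)\Xi$, and fix such a choice. Then $m\int G\geq16M^2$, while $0\leq G\leq2M^2$. By Chebyshev's inequality, $\sum_iG(a_i')\geq\frac m2\int G$ with conditional probability at least $1/2$, and in that case \eqref{eq:ghost} fails. Hence such first samples have probability at most $4e^{-v}$.
\end{proof}

\subsection{Estimating a quadratic form on a small set}\label{sec:filter}

In Sections~\ref{sec:filter}--\ref{sec:containers} we assume $\theta\leq1/n$, and $s\geq1$ is arbitrary. Define $u:\BC^{n\times n}\to L^2$ by
\[
(uY)(w)=\tr(V_wY),\qquad V_w=\tfrac\nu2\big(ww^*-\id/n\big),
\]
so that $S_Y=2uY+\kappa\tr Y$. Let
\[
K_s=\{Z\succcurlyeq0:\ \|Z\|_2\leq1,\ \tr Z\leq\sqrt s\}.
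\]
The design will enter only through the three bounds
\begin{equation}\label{eq:three}
\|uY\|_{L^2}\leq\|Y\|_2,\qquad\int\nu^3|y^*w|^6\leq12\|y\|_{\ell_2}^6,\qquad\int|uZ|^3\lesssim\sqrt s\quad(Z\in K_s).
\end{equation}
To check them, let $Y_0$ be the traceless part of $Y$, so that $2uY=S_{Y_0}$. The first bound follows from \eqref{eq:m2} for the pair $Y_0,Y_0^*$, since $\|Y_0\|_1^2\leq n\|Y\|_2^2$. The second is \eqref{eq:m3} with $Y=Y'=yy^*$. For the third, \eqref{eq:m3} gives $\int S_{Z_0}^3\leq2+6\theta\|Z_0\|_1^3\leq2+12\sqrt s$. Moreover $uZ\geq-\sqrt s$, whence $|uZ|^3\leq(uZ)^3+2\sqrt s\,(uZ)^2$.

For $B\subset\Omega$ write $u_BY=\one_B\,uY$. For a positive semidefinite operator $\Gamma$ on the Hilbert space $\BC^{n\times n}$ put
\[
\Psi(\Gamma)=\|u_B\Gamma^{1/2}u_B^*\|_2 .
\]
Operators on a subspace are extended by zero. The square root is operator monotone, so $\Psi$ is monotone. Since $\|u_B\|_\infty\leq1$, we also have
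\begin{equation}\label{eq:psitrace}
\Psi(\Gamma)^2\leq\tr(u_B\Gamma u_B^*).
\end{equation}
The right side is the energy on $B$ of a noise with covariance $\Gamma$. The next lemma says that after linear filtering only the left side matters.

\begin{lemma}\label{lem:wiener}
Let $\Sigma\succcurlyeq0$ and $\Gamma\succ0$ be operators on a subspace of $\BC^{n\times n}$, with $\tr\Sigma\leq1$ and $\Psi(\Gamma)\leq\chi$, where $\chi>0$. For each $\varepsilon>0$ there is an operator $\Lambda$ on this subspace with
\[
\tr\big(u_B(1-\Lambda)\Sigma(1-\Lambda)^*u_B^*\big)\leq\varepsilon,\qquad\tr\big(u_B\Lambda\Gamma\Lambda^*u_B^*\big)\leq\chi^2/\varepsilon .
\]
\end{lemma}

\begin{proof}
Put $\lambda=\varepsilon/\chi$, $\Sigma'=\Sigma/\lambda$, $\Gamma'=\lambda\Gamma$ and $\Lambda=\Sigma'(\Sigma'+\Gamma')^{-1}$. The positive semidefinite operator
\[
\Theta=(1-\Lambda)\Sigma'(1-\Lambda)^*+\Lambda\Gamma'\Lambda^*
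\]
equals both $\Sigma'-\Sigma'(\Sigma'+\Gamma')^{-1}\Sigma'$ and $\Gamma'-\Gamma'(\Sigma'+\Gamma')^{-1}\Gamma'$. Thus $\Theta\preccurlyeq\Sigma'$ and $\Theta\preccurlyeq\Gamma'$, which gives $\Theta\Gamma^{-1}\Theta\preccurlyeq\lambda\Theta\preccurlyeq\Sigma$. By the Cauchy--Schwarz inequality,
\[
\|\Gamma^{-1/4}\Theta\Gamma^{-1/4}\|_2^2=\tr\big((\Gamma^{-1/2}\Theta)^2\big)\leq\tr(\Theta\Gamma^{-1}\Theta)\leq1 .
\]
A second application yields $\tr(u_B\Theta u_B^*)\leq\|\Gamma^{1/4}u_B^*u_B\Gamma^{1/4}\|_2=\Psi(\Gamma)\leq\chi$. Both claims follow from the definition of $\Theta$.
\end{proof}

Now let $Z$ be a \emph{random} element of $K_s$ with finitely many values. An \emph{experiment} is a randomized observation of $Z$, together with a function $F:\Omega\to\BR$ computed from that observation. We require that, given $Z$, each $F(w)$ be a polynomial of degree at most two in Gaussian variables. The experiment may depend on the law of $Z$. Its \emph{cost} is the mutual information between $Z$ and the observation. With $\bar F=\BE[F\,|\,Z]$, its \emph{bias} and \emph{variance} on $B$ are
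\[
\BE\int_B(uZ-\bar F)^2\qquad\text{and}\qquad\BE\int_B(F-\bar F)^2 .
\]
Experiments serve only to bound covering numbers. They are unrelated to the measurements \eqref{eq:meas}.

\begin{lemma}\label{lem:experiment}
Put $\delta=1/70$. There is an absolute constant $\beta_*\in(0,1/2]$ such that the following holds for every integer $k\geq1$.
\begin{enumerate}
\item[(i)] Some experiment has cost at most $2kn$, and has bias $0$ and variance at most $9s/k$ on $\Omega$.
\item[(ii)] If $\mu(B)\leq\beta$ and $1/s\leq\beta\leq\beta_*$, then some experiment has cost at most $\beta^{10\delta}kn$, and has bias at most $\beta^\delta$ and variance at most $\beta^{1-2\delta}s/k$ on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho=Z/\sqrt s$ and $D=\BE\rho+\id/n$. Then $\tr\rho\leq1$, $\|\rho\|_2^2\leq1/s$ and $\tr D\leq2$. In this proof $A\otimes A'$ denotes the operator $Y\mapsto AYA'$, and $A_P=PAP$.

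\emph{Step 1: the basic observation.} Let $P,Q$ be spectral projections of $D$, let $k'\geq1$ be an integer and let $0<\tau_1,\tau_2\leq1$. Given $Z$, take independent vectors
\[
x\sim\CN(0,\rho),\qquad g\sim\CN(0,D_P/\tau_1),\qquad g'\sim\CN(0,D_Q/\tau_2).
\]
Observe $k'$ independent copies of $(Px+g,\,Qx+g')$. Let $\widehat Z$ be $\sqrt s$ times the average of $(Px+g)(Qx+g')^*$ over these copies. Then $\BE[\widehat Z\,|\,Z]=PZQ$.

Given $x$, the relative entropy of one observed pair with respect to the law of $(g,g')$ is $\tau_1x^*PD^{-1}Px+\tau_2x^*QD^{-1}Qx$. Since $\BE\rho\preccurlyeq D$, inequality \eqref{eq:MI} and convexity of relative entropy bound the cost by
\begin{equation}\label{eq:cost}
k'(\tau_1\rank P+\tau_2\rank Q).
\end{equation}
By Wick's formula, the covariance operator of $\widehat Z-PZQ$, averaged over $Z$, is
\[
\Gamma=\frac s{k'}\,\BE\big[(\rho_P+D_P/\tau_1)\otimes(\rho_Q+D_Q/\tau_2)\big].
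\]
It is positive definite on $P\BC^{n\times n}Q$. Using $\BE\rho\preccurlyeq D$ again, we get $\Gamma\preccurlyeq\Gamma_1+\Gamma_2$ with
\[
\Gamma_1=\frac{3s}{k'\tau_1\tau_2}\,D_P\otimes D_Q,\qquad\Gamma_2=\frac s{k'}\,\BE[\rho_P\otimes\rho_Q].
\]
For (i), take $P=Q=\id$, $\tau_1=\tau_2=1$, $k'=k$ and $F=\operatorname{Re}u\widehat Z$. The variance is at most $\tr\Gamma\leq9s/k$.

\emph{Step 2: two estimates on $B$.} Assume the hypotheses of (ii). For $Y=D$ and for $Y=\rho_P$ we have $\tr Y\leq2$ and $\|uY\|_{L^2}^2\leq1/s\leq\beta$; here we use $u\,\id=0$. Hence $\int_BS_Y^2\lesssim\beta$. It follows that
\begin{equation}\label{eq:inrange}
\tr\big(u_B(\rho_P\otimes\rho_Q)u_B^*\big)=\int_B\|\rho_P^{1/2}V_w\rho_Q^{1/2}\|_2^2\lesssim\int_B(S_{\rho_P}S_{\rho_Q}+1)\lesssim\beta .
\end{equation}
Next, $\Psi(D\otimes D)^2$ is the integral over $B\times B$ of the square of
\[
\tr(V_wD^{1/2}V_{w'}D^{1/2})=\tfrac14\Big(\nu^2|w^*D^{1/2}w'|^2-\kappa S_D(w)-\kappa S_D(w')+\kappa^2\tr D\Big).
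\]
The last three terms contribute $O(\beta^2)$. For the first, H\"older's inequality and the sixth moment bound in \eqref{eq:three} give
\[
\int_B\nu^4|w^*D^{1/2}w'|^4\,d\mu(w')\lesssim\beta^{1/3}S_D(w)^2 .
\]
Integrating over $w\in B$, we obtain
\begin{equation}\label{eq:gain}
\Psi(D_P\otimes D_Q)^2\leq\Psi(D\otimes D)^2\lesssim\beta^{4/3}.
\end{equation}
The saving in (ii) comes from the exponent $4/3>1$.

\emph{Step 3: blocks.} Put $\tau=\beta^{1/6}$ and $L=\lceil\log_2(2/(\tau\beta))\rceil$. For $1\leq i\leq L$, let $P_i$ be the spectral projection of $D$ for the interval $[2^{i-1}/n,2^i/n)$. Let $P_0$ be the one for $[2^L/n,\infty)$. These projections sum to $\id$, and $\rank P_0\leq\tau\beta n$. For each pair $(P,Q)=(P_i,P_j)$ of nonzero projections, make the basic observation with fresh Gaussian vectors and
\[
(k',\tau_1,\tau_2)=\begin{cases}(k,\tau,\tau)&\text{if }i,j\geq1,\\(\lceil k/\beta\rceil,\tau\beta,1)&\text{if }j=0,\\(\lceil k/\beta\rceil,1,\tau\beta)&\text{if }i=0<j.\end{cases}
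\]
By \eqref{eq:cost}, each block costs at most $4\tau kn$. We claim that each block satisfies
\begin{equation}\label{eq:block}
\Psi(\Gamma)^2\lesssim\beta s/k .
\end{equation}

Let $i,j\geq1$. On the block, the eigenvalues of $\Gamma_1$ lie within a factor $4$ of each other. So $\Gamma_1\preccurlyeq\Gamma_1'\preccurlyeq4\Gamma_1$ for a multiple $\Gamma_1'$ of the identity of the block. As $\Gamma_1'$ commutes with $\Gamma_2$, we have $\Gamma^{1/2}\preccurlyeq(\Gamma_1')^{1/2}+\Gamma_2^{1/2}$, and thus $\Psi(\Gamma)\leq2\Psi(\Gamma_1)+\Psi(\Gamma_2)$. By \eqref{eq:gain}, $\Psi(\Gamma_1)^2\lesssim\beta^{4/3}s/(k\tau^2)=\beta s/k$. By \eqref{eq:psitrace} and \eqref{eq:inrange}, $\Psi(\Gamma_2)^2\lesssim\beta s/k$.

Let $i=0$ or $j=0$. Then $\tr\Gamma_2\leq\beta s/k$, and \eqref{eq:gain} gives $\Psi(\Gamma_1)^2\lesssim\beta^{4/3}s/(k\tau)\leq\beta s/k$. The Powers--St{\o}rmer inequality \eqref{eq:PS} yields $\Psi(\Gamma)\leq\Psi(\Gamma_1)+(\tr\Gamma_2)^{1/2}$. This proves \eqref{eq:block}.

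\emph{Step 4: filtering.} Apply Lemma~\ref{lem:wiener} to each block, with $\Sigma$ the second moment operator of $P_iZP_j$ and $\varepsilon=\beta^\delta/(L+1)^4$. With the resulting filters put
\[
F=\operatorname{Re}\sum_{i,j}u\Lambda_{ij}\widehat Z_{ij}.
\]
By the triangle inequality, the bias on $B$ is at most $\beta^\delta$. The blocks are independent given $Z$. Hence the variance on $B$ is at most $C(L+1)^6\beta^{1-\delta}s/k$, and the cost is at most $4(L+1)^2\beta^{1/6}kn$. Since $L\lesssim\log(1/\beta)$ and $10\delta<1/6$, part (ii) follows if $\beta_*$ is small enough.
\end{proof}

\subsection{Covering numbers}\label{sec:cover}

For a function $\varphi$ on $\Omega$ put $d_\gamma(\varphi)=\|(|\varphi|-\gamma)_+\|_{L^2}$. Then $d_{\gamma+\gamma'}(\varphi+\varphi')\leq d_\gamma(\varphi)+d_{\gamma'}(\varphi')$.

\begin{proposition}\label{prop:cover}
Let $0<\gamma\leq\sqrt s$ and $0<\zeta\leq1$. There is a set $T\subset K_s$ with
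\[
\log|T|\lesssim\zeta^{-420}\,sn/\gamma^2
\]
such that each $Z\in K_s$ has some $Z'\in T$ with $d_{2\gamma}(uZ-uZ')\leq\zeta$.
\end{proposition}

\begin{proof}
It suffices to bound the size of any finite $T\subset K_s$ whose distinct elements satisfy $d_{2\gamma}(uZ-uZ')>\zeta$, since a maximal such set has the required property. Let $Z$ be uniform on $T$. We will identify $Z$ by a sequence of experiments.

Each experiment is chosen for the conditional law of $Z$ given all earlier observations. By the chain rule, the total mutual information is at most the sum of the cost bounds. Along the way we keep a set $B$, determined by the observations made so far. Its \emph{loss} is
\[
\BE\int_{\Omega\setminus B}(uZ)^2\,\one_{\{|uZ|>\gamma\}} .
\]

\emph{Step 1: shrinking $B$.} Suppose that an experiment has bias at most $\varepsilon\leq1$ and variance at most $\sigma^2$ on $B$. Repeat it $J$ times, independently given $Z$ and the past, to obtain $F_1,\dots,F_J$. Put
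\[
B'=\{w\in B:\ \max_l|F_l(w)|\geq\gamma/2\}.
\]
Given a target $\beta'$, replace $B'$ by the empty set if $\mu(B')>\beta'$. We claim that passing from $B$ to $B'$ increases the loss by at most
\begin{equation}\label{eq:loss}
4\varepsilon+\Big(1-\frac1{324}\Big)^J+\frac{36(2+J\sigma^2)}{\gamma^2\beta'} .
\end{equation}
The points of $B$ where $|uZ-\bar F|>|uZ|/2$ contribute at most $4\varepsilon$. At any other point of $B$ with $|uZ|>\gamma$ we have $|\bar F|>\gamma/2$. By \eqref{eq:sign}, each repetition gives $|F_l|\geq|\bar F|$ there with probability at least $1/324$. Since $\int(uZ)^2\leq1$, this accounts for the second term. Finally, at each point of $B'$ one of $|uZ|$, $|uZ-\bar F|$, $|F_l-\bar F|$ is at least $\gamma/6$. So before the replacement $\BE\mu(B')\leq36(2+J\sigma^2)/\gamma^2$. The third term thus bounds the probability of a replacement, and a replacement loses at most $\int(uZ)^2\leq1$.

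\emph{Step 2: the first round.} Let $\beta_0\leq\beta_*$, to be fixed later, and put $\beta_{i+1}=\beta_i^{1+\delta}$. Start with $B=\Omega$. Use Lemma~\ref{lem:experiment}(i) with $k=\lceil9\beta_0^{-2}s/\gamma^2\rceil$, so that $\varepsilon=0$ and $\sigma^2=\gamma^2\beta_0^2$.

If $\gamma^2\beta_0^{3/2}\leq1$, run the experiment once and stop; here $\sigma^2\leq\beta_0^{1/2}$. Otherwise shrink $B$ with $J=\lceil\beta_0^{-\delta}\rceil$ and $\beta'=\beta_0$. Then \eqref{eq:loss} is $O(\beta_0^\delta)$, and $\beta_0\geq\gamma^{-2}\geq1/s$. In both cases the cost is at most $40\beta_0^{-3}sn/\gamma^2$.

\emph{Step 3: the later rounds.} Suppose that $\mu(B)\leq\beta_i$ and $\beta_i\geq1/s$. Use Lemma~\ref{lem:experiment}(ii) with $k=\lceil\beta_i^{-8\delta}s/\gamma^2\rceil$, so that $\varepsilon=\beta_i^\delta$ and $\sigma^2=\gamma^2\beta_i^{1+6\delta}$.

If $\gamma^2\beta_i^{1+5\delta}\leq1$, run the experiment once and stop; here $\sigma^2\leq\beta_i^\delta$. Otherwise shrink $B$ with $J=\lceil\beta_i^{-\delta}\rceil$ and $\beta'=\beta_{i+1}$. Then \eqref{eq:loss} is $O(\beta_i^\delta)$, and $\beta_{i+1}\geq\gamma^{-2}\geq1/s$, so we can continue. In both cases the cost is at most $4\beta_i^\delta sn/\gamma^2$.

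\emph{Step 4: decoding.} The procedure stops after a deterministic number of rounds. We have $\sum_i\beta_i^\delta\leq\beta_0^\delta\sum_i2^{-i\delta^2}\lesssim\beta_0^\delta$. Hence the total cost is $O(\beta_0^{-3}sn/\gamma^2)$, and the final set $B$ has loss $O(\beta_0^\delta)$. Let $F$ be the function from the last experiment. Adding loss, bias and variance gives
\[
\BE\,d_\gamma(uZ-\one_BF)^2\lesssim\beta_0^\delta .
\]
Choose $\beta_0=c\zeta^{140}$, with $c$ so small that this expectation is at most $\zeta^2/8$. Then $d_\gamma(uZ-\one_BF)\leq\zeta/2$ with probability at least $1/2$. At most one element of $T$ can satisfy this inequality. So $Z$ is identified with probability at least $1/2$, and Fano's inequality \eqref{eq:fano} gives the bound on $\log|T|$.
\end{proof}

We next turn this into an $L^p$ estimate for a uniformly convex body. Put
\[
p=2+\tfrac1{250},\qquad\alpha=\tfrac12-\tfrac1p,\qquad\CU=\{Z\in\CH_n:\ \|Z\|_2^2+s^{-1/2}\|Z\|_{4/3}^2\leq2\}.
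\]
Since $\|Z\|_{4/3}^2\leq\|Z\|_1\|Z\|_2$, we have $E_s\subset\CU$.

\begin{lemma}\label{lem:Lp}
For every $H>0$, the set $u(\CU)$ can be covered by at most $e^H$ sets of $L^p$-diameter at most $C(sn/H)^\alpha$.
\end{lemma}

\begin{proof}
We first prove this for $K_s$ in place of $\CU$. Let $\gamma>0$. For each $i\geq0$ with $2^i\gamma\leq\sqrt s$, apply Proposition~\ref{prop:cover} with parameters $2^i\gamma$ and $2^{-i/420}$, and partition $K_s$ according to the approximating point. The common refinement of these partitions has at most $\exp(Csn/\gamma^2)$ cells. If $\gamma>\sqrt s$, there is a single cell.

Let $Z,Z'$ lie in one cell. Put $\varphi=uZ-uZ'$ and $e(t)=\int\varphi^2\one_{\{|\varphi|>t\}}$. By \eqref{eq:three}, $e(t)\lesssim\min\{1,\sqrt s/t\}$. For each $i$ as above, $d_{2^{i+2}\gamma}(\varphi)\leq2\cdot2^{-i/420}$, and so $e(2^{i+3}\gamma)\leq16\cdot2^{-i/210}$. Thus $e(t)\lesssim(\gamma/t)^{1/210}$ for $t\leq\sqrt s$. For $t>\sqrt s$,
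\[
e(t)\lesssim\min\big\{(\gamma/\sqrt s)^{1/210},\ \sqrt s/t\big\}\leq(\gamma/t)^{1/211}.
\]
Altogether $e(t)\lesssim\min\{1,(\gamma/t)^{1/211}\}$. As $p-2<1/211$,
\[
\int|\varphi|^p=(p-2)\int_0^\infty t^{p-3}e(t)\,dt\lesssim\gamma^{p-2}.
\]
The choice $\gamma^2=Csn/H$ proves the claim for $K_s$, for every $s\geq1$.

Now let $Z\in\CU$. Its eigenvalues satisfy $\sum|\lambda|^{4/3}\lesssim s^{1/3}$. Let $Z^{(0)}$ be the spectral part with $|\lambda|>s^{-1/2}$. For $i\geq1$, let $Z^{(i)}$ be the part with $8^{-i}<|\lambda|\sqrt s\leq8^{1-i}$. Then $\|Z^{(i)}\|_2\lesssim2^{-i}$ and $\|Z^{(i)}\|_1\lesssim2^i\sqrt s$, that is, $Z^{(i)}_\pm\in C2^{-i}K_{16^is}$. For each $i$ and each sign, use the first part with $2^{-i-2}H$ in place of $H$, and form all sums of the covering sets. There are at most $e^H$ such sums. Their diameters are at most $C\sum_i2^{-i}(32^isn/H)^\alpha\lesssim(sn/H)^\alpha$, because $5\alpha<1$.
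\end{proof}

\subsection{Construction of the containers}\label{sec:containers}

\begin{proposition}\label{prop:containers}
There is a weighted family $\CB$ such that each $Z\in E_s$ admits a sequence $B_0,B_1,\dots$ in $\CB$ with
\[
\sum_jt_j^2\,\mu\big(\{|S_Z|\geq t_j\}\setminus B_j\big)\leq\frac1{64},\qquad\sum_jt_j^2\mu(B_j)\lesssim1,\qquad\sum_jt_j^2\omega(B_j)\lesssim sn .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:BCL} and the parallelogram law, the norm with unit ball $\CU$ satisfies \eqref{eq:convex}. This property passes to the linear image $u(\CU)$. Lemma~\ref{lem:Lp}, with $H=2^{i-1}$, and Theorem~\ref{th:talagrand} provide sets $U_i\subset u(\CU)$ with $|U_i|\leq2^{2^i}$ and the following property. For each $Z\in E_s$ there are $\varphi_i\in U_i$ and numbers $b_i\geq0$ such that
\begin{equation}\label{eq:chain}
\|uZ-\varphi_i\|_{L^p}\leq b_i\,(2^{-i}sn)^\alpha,\qquad\sum_{i\geq0}b_i^2\lesssim1 .
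\end{equation}
Let $\CB$ consist of $\Omega$, with weight $1$, and of the sets $\{|\varphi|\geq t_j/4\}$ for $i,j\geq0$ and $\varphi\in U_i$, with weight $2^i+i+j+3$. This is a weighted family.

Fix $Z\in E_s$. Increase $b_0$ to at least $1$, and then replace each $b_i$ by $\max_l2^{-|i-l|/4}b_l$. This preserves \eqref{eq:chain} and makes consecutive $b_i$ differ by a factor of at most $2^{1/4}$. For a constant $K\geq56$, to be chosen below, put
\[
\gamma_i=Kb_i(2^{-i}sn)^{1/2}.
\]
Then $\gamma_0>t_0$ and $2^{1/4}\leq\gamma_i/\gamma_{i+1}\leq2^{3/4}$. Let $i(j)$ be the least $i$ with $\gamma_i\leq t_j$. We have $\gamma_{i(j)}\leq t_j<2\gamma_{i(j)}$, so the map $j\mapsto i(j)$ is injective.

Put $W_j=\{|uZ-\varphi_{i(j)}|\geq t_j/8\}$. Markov's inequality, \eqref{eq:chain} and the identity $p\alpha=(p-2)/2$ give
\begin{equation}\label{eq:levels}
t_j^2\mu(W_j)\leq8^pK^{2-p}\,b_{i(j)}^2,\qquad t_j^2\,2^{i(j)}\leq4K^2b_{i(j)}^2\,sn .
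\end{equation}
Fix an absolute $K$ so large that $\sum_jt_j^2\mu(W_j)\leq1/64$. Choose $B_j=\Omega$ if $t_j<8$, and $B_j=\{|\varphi_{i(j)}|\geq t_j/4\}$ otherwise.

We have $|S_Z-2uZ|\leq2$. So for $t_j\geq8$, the inequality $|S_Z|\geq t_j$ forces $|uZ|\geq3t_j/8$. For these $j$ we obtain
\[
\{|S_Z|\geq t_j\}\setminus B_j\subset W_j,\qquad B_j\subset W_j\cup\{|uZ|\geq t_j/8\}.
\]
The first inclusion proves the first claim. The second inclusion proves the second claim, because $\int(uZ)^2\leq1$ and the heights $t_j<8$ contribute $O(1)$. The third claim follows from \eqref{eq:levels} and $\sum_j(j+3)t_j^2\lesssim s$.
\end{proof}

\subsection{Proof of Theorems~\ref{th:main} and~\ref{th:approx}}\label{sec:final}

Theorem~\ref{th:main} is the case $\theta=0$ of Theorem~\ref{th:approx}(i). Put $s=36r$, so that $\theta s\leq1/4$. We show that, with probability at least $1-e^{-C_2m/r}$,
\begin{equation}\label{eq:lower}
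\sum_{i=1}^mR_Z(a_i)^2\geq cm\qquad\text{for all }Z\in E_s .
\end{equation}
Since $|R_Z|\leq t_0$, Lemma~\ref{lem:damp}(i) gives
\[
\sum_jt_j^2\mu(|R_Z|\geq t_j)\geq\frac14\int R_Z^2\geq\frac1{32}.
\]

In case (i), apply Proposition~\ref{prop:sampling} with the containers of Proposition~\ref{prop:containers}. As $|R_Z|\leq|S_Z|$, with probability at least $1-4e^{-v}$ all $Z\in E_s$ satisfy
\[
m\lesssim\sum_iR_Z(a_i)^2+qm+sn\log(1/q)+sv .
\]
Take $q$ to be a small absolute constant, then $v=c'm/s$ with $c'$ small, and finally $C_1$ large. The last three terms are absorbed by the left side, $v\geq1$, and $4e^{-v}\leq e^{-v/2}$. This gives \eqref{eq:lower}.

In case (ii), take $\CB=\{\Omega\}$ with weight $0$. The same inequality holds with $qsm$ in place of $qm$. The choice $q=c'/s$ gives \eqref{eq:lower} for $m\geq C_1rn\log(2r)$.

Now assume \eqref{eq:lower}. If $Z\neq0$ and $\|Z\|_1\leq\sqrt s\|Z\|_2$, then $Z/((\tr Z)^2+\|Z\|_2^2)^{1/2}$ lies in $E_s$, and hence $\|\CA(Z)\|_{\ell_2}^2\geq cm\|Z\|_2^2$. Consequently every $Z\in\CH_n$ satisfies
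\begin{equation}\label{eq:nsp}
\|Z\|_2\leq\frac{\|Z\|_1}{6\sqrt r}+\frac{\|\CA(Z)\|_{\ell_2}}{\sqrt{cm}} .
\end{equation}
The rest is the usual null space argument, compare \cite{KKRT}. Let $\Delta=X^\#-X$. Let $P$ project onto the $r$ eigenvectors removed in the definition of $X_c$, and let $Q=\id-P$. Pinching does not increase the nuclear norm, so
\[
\|X\|_1\geq\|X+\Delta\|_1\geq\|PXP\|_1-\|P\Delta P\|_1+\|Q\Delta Q\|_1-\|X_c\|_1 .
\]
Thus $\|Q\Delta Q\|_1\leq2\|X_c\|_1+\sqrt r\|\Delta\|_2$. The matrix $\Delta-Q\Delta Q$ has rank at most $2r$ and Frobenius norm at most $\|\Delta\|_2$. Therefore $\|\Delta\|_1\leq2\|X_c\|_1+3\sqrt r\|\Delta\|_2$. Inserting this and $\|\CA(\Delta)\|_{\ell_2}\leq2\eta$ into \eqref{eq:nsp} proves \eqref{eq:error}. \qed

For the $\ell_1$ statement in Section~\ref{sec:ext}, note that $|S_Z|\geq R_Z^2/M$. So \eqref{eq:lower} also yields \eqref{eq:nsp} with last term $C\sqrt r\,\|\CA(Z)\|_{\ell_1}/m$.

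\subsection{Proof of Proposition~\ref{prop:stab}}\label{sec:stabproof}

Write $\BC^n=\BC^2\otimes\BC^r\otimes\BC^{n/(2r)}$. Let $Z=\operatorname{diag}(1,-1)\otimes\id\otimes e_1e_1^*$ and $P=Z^2$. If $w$ is a stabilizer state, then $Pw$ is a multiple of a stabilizer state, possibly zero. The expectation of a Pauli matrix in a stabilizer state is $0$ or $\pm1$. Hence $S_Z(w)\in\{0,\pm S_P(w)\}$.

The function $S_P$ has mean $2r\kappa\geq2r$. By \eqref{eq:m2}, its variance is at most $2r$, and $\int S_Z^2=2r$. Chebyshev's inequality gives
\[
\mu(S_Z\neq0)\leq\mu(S_P\leq r)+\mu(|S_Z|>r)\leq4/r .
\]
So $\CA(Z_+)=\CA(Z_-)$ with probability at least $(1-4/r)^m\geq e^{-8m/r}$. \qed

\section{Appendix}

\subsection{Entropy and information}

We use natural logarithms; a reference for the following facts is \cite{CT}. For probability measures $\pi',\pi$ and a bounded function $H$, Jensen's inequality gives
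\begin{equation}\label{eq:DV}
\int H\,d\pi'-\log\int e^H\,d\pi\leq\KL(\pi'\|\pi).
\end{equation}
For an observation $O$ of $Z$ and any fixed law $\pi$, the mutual information obeys
\begin{equation}\label{eq:MI}
I(Z;O)\leq\BE\,\KL\big(\mathrm{law}(O\,|\,Z)\,\|\,\pi\big).
\end{equation}
It is subadditive over observations that are independent given $Z$. If $Z$ is uniform on a finite set $T$ and can be guessed from $O$ with probability at least $1/2$, then Fano's inequality gives
\begin{equation}\label{eq:fano}
\log|T|\leq2I(Z;O)+2\log2 .
\end{equation}

\subsection{Gaussian polynomials}

Let $N$ be a real centered polynomial of degree at most two in Gaussian variables, and let $\sigma^2=\BE N^2$. Hypercontractivity \cite[Chapter 5]{Ja} gives $\BE N^4\leq81\sigma^4$, and so $\BE|N|\geq\sigma/9$ by H\"older's inequality. On the other hand, $\frac12\BE|N|=\BE N_+\leq\sigma\,\BP(N\geq0)^{1/2}$. The same applies to $-N$, whence
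\begin{equation}\label{eq:sign}
\min\{\BP(N\geq0),\ \BP(N\leq0)\}\geq1/324 .
\end{equation}

\subsection{Schatten norms}

For positive semidefinite operators $A,A'$, the Powers--St{\o}rmer inequality \cite{PS} states that
\begin{equation}\label{eq:PS}
\|A^{1/2}-(A')^{1/2}\|_2^2\leq\|A-A'\|_1 .
\end{equation}
For arbitrary matrices $Y,Y'$, the uniform convexity inequality of Ball, Carlen and Lieb \cite{BCL} gives
\begin{equation}\label{eq:BCL}
\Big\|\frac{Y+Y'}2\Big\|_{4/3}^2+\frac13\Big\|\frac{Y-Y'}2\Big\|_{4/3}^2\leq\frac{\|Y\|_{4/3}^2+\|Y'\|_{4/3}^2}2 .
\end{equation}

\subsection{Chaining in uniformly convex bodies}

The following is Talagrand's bound on the functional $\gamma_{1/\alpha,2}$ of a $2$-convex body \cite[Section 4.1]{Ta}.

\begin{theorem}\label{th:talagrand}
Let $U$ be the unit ball of a finite dimensional normed space in which
\begin{equation}\label{eq:convex}
\Big\|\frac{x+y}2\Big\|\leq1-\frac1{24}\|x-y\|^2\qquad\text{for all }x,y\in U .
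\end{equation}
Let $d$ be the distance of a second norm, and let $0<\alpha\leq1$ and $A>0$. Suppose that $U$ has $d$-diameter at most $A$, and that for each $i\geq1$ it can be covered by $2^{2^i}$ sets of $d$-diameter at most $2^{-\alpha i}A$. Then there are sets $U_i\subset U$ with $|U_i|\leq2^{2^i}$ such that
\[
\sup_{x\in U}\sum_{i\geq0}\big(2^{\alpha i}\,d(x,U_i)\big)^2\leq C(\alpha)A^2,
\]
where $C(\alpha)$ depends only on $\alpha$.
\end{theorem}

\end{document}
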